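\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[Sets with doubling $4+\delta$]{An elementary proof of the structure theorem for sets with doubling $4+\delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jing and Mudgal showed that a set of integers with doubling at most $4+\delta$ has density at least $1/2-\eps$ on a long arithmetic progression, or density at least $1-\eps$ on a large proper $2$-dimensional progression, provided that $\delta$ is small in terms of $\eps$. We give a short proof which uses neither the arithmetic regularity lemma nor an inverse theorem for Kneser's inequality, and which allows $\delta=\eps^8$ for small $\eps$.
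\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite, non-empty set of integers, and write $A\pm A=\{a\pm a' : a,a'\in A\}$. The ratio $|A+A|/|A|$ is called the doubling of $A$. The basic examples of sets with small doubling are the \emph{$d$-dimensional progressions}
\[ P=\{a_0+l_1a_1+\dots+l_da_d \ : \ 1\le l_i\le L_i\}, \]
where the $a_i$ are integers and the $L_i$ are positive integers. Such a progression is \emph{proper} if it has $L_1\cdots L_d$ elements, and then its doubling is at most $2^d$. Freiman's theorem \cite{Fr1973} says that every set of bounded doubling is dense in a progression of bounded dimension, but the density it provides is far too small to account for the doubling one started with. Green \cite[Problem 30]{Gr} asked whether a set with $|A-A|\le K|A|$ always has a large subset $A'$ whose structure makes it evident that $|A'-A'|\le(K+\eps)|A'|$.

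Eberhard--Green--Manners \cite[Theorem 6.4]{EGM2014} treated the range $K<4$. They proved that if $|A-A|\le(4-\eps)|A|$, then $A$ has density at least $1/2+c\eps$ on an arithmetic progression of length $\gg_\eps|A|$. At $K=4$ there are two competing examples, namely half of a $1$-dimensional progression and all of a proper $2$-dimensional one. Jing--Mudgal \cite[Theorem 1.2]{JM2026} proved that one of these is always present, approximately, when $K$ is close enough to $4$. Moreira--Mudgal \cite{MM2026} have since obtained an analogue for infinite sets by ergodic methods.

The purpose of this paper is to give a simpler proof of the theorem of Jing--Mudgal. We obtain it in the following quantitative form.

\begin{theorem}\label{main}
There are absolute constants $\eps_0,C>0$ with the following property. Let $0<\eps\le\eps_0$, and let $A\subset\ZZ$ be a finite, non-empty set with
\[ |A+A|\le(4+\eps^8)|A| \quad\text{or}\quad |A-A|\le(4+\eps^8)|A|. \]
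Then at least one of the following holds.
\begin{enumerate}
\item Some $1$-dimensional progression $P$ with $|P|\ge\exp(-\eps^{-C})|A|$ satisfies
\[ |A\cap P|\ge(1/2-\eps)|P|. \]
\item Some proper $2$-dimensional progression $Q$ with $|Q|\ge\exp(-\eps^{-C})|A|$ satisfies
\[ |A\cap Q|\ge(1-\eps)|Q|. \]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{JM2026}. Indeed, given $\eps'>0$, put $\eps=\min\{\eps',\eps_0\}$. For any $0<\delta\le\eps^8$, the hypothesis $|A\pm A|\le(4+\delta)|A|$ then yields one of the two conclusions with error at most $\eps'$ and with a progression of size at least $\exp(-\delta^{-C})|A|$. The progression we find lies in $37A-36A$, so we recover \cite[Corollary 1.4]{JM2026} as well. We have not tried to optimise the exponent $8$.

The proof in \cite{JM2026}, which is the only one we are aware of, uses the arithmetic regularity lemma to move the problem to a torus $\mathbb{T}^d$. There it applies a popular form of Kneser's inequality, Tao's inverse theorem for that inequality \cite{Ta2018}, and a consequence of the planar Brunn--Minkowski inequality. To return to the integers, it bounds the character supplied by Tao's theorem and appeals to equidistribution. None of these steps is needed here. Apart from Parseval's identity, we use only Dirichlet's approximation theorem, Bertrand's postulate, Minkowski's second theorem in the plane and the Pl\"unnecke--Ruzsa inequality.

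\subsection*{Proof ideas}

We keep the overall plan of \cite{EGM2014,JM2026}: pass to a dense subset of $[N]$, cut it into fibres, and gain one factor of $2$ inside the fibres and another across them. The division into three cases below is that of \cite{JM2026}. The simplification comes from two changes.

The first is the choice of fibres. We fix a prime $p$ comparable to $N$, and only then choose a bounded integer $q$ for which $pq$ is an almost period of $1_A*1_A$. This takes one application of Dirichlet's theorem, in the manner of Bogolyubov \cite{Bo1939}. Our fibres are the sets
\[ A_x=\{0\le j<p : x+qj\in A\}, \]
regarded as subsets of $\Zp$. The choice of $q$ makes wrapping around modulo $p$ harmless: for most $x,y$, nearly all sums from $A_x\times B_y$ lie in $(A+B)_{x+y}$, where $B$ is $A$ or its reflection. Since the fibres are actual pieces of $A$, any structure found in one of them is already structure in $A$. The factor of $2$ across fibres comes from level sets, as in the usual proof of the Pr\'ekopa--Leindler inequality on the line.

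The second change concerns a pair of fibres which fails to expand. Such a pair gives sets $X,Y,Z\subseteq\Zp$, with $Y$ a fibre of $A$, whose densities have sum at least $1-o(1)$ and for which few sums from $X\times Z$ lie in $Y$. We keep $Y$ fixed and optimise over $X$ and $Z$. Comparing an optimal pair with its translates shows that one of the two sets, say $X$, is small. Most differences of elements of $X$ are then almost periods of $Y$. These are numerous enough to generate a long progression of almost periods modulo $p$, and hence a $2$-dimensional progression of almost periods in $\ZZ$. The set $Y$ nearly fills some translate of it.

This optimisation adapts the $k$-atoms of Hamidoune's isoperimetric method \cite{Ha2008}, which Serra--Z\'emor \cite{SZ2009} applied to dense subsets of $\Zp$ with doubling close to $2$. We add a penalty term to allow for the exceptional sums. The comparison with translates is the classical Kemperman transform, and the symmetric view of the three sets appears in \cite{BDM2015}. Shrinking one set by submodularity is also a step in \cite{Ta2018}.

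\subsection*{Outline}
In \S\ref{modelsection} we reduce to dense subsets of $[N]$. In \S\ref{fibresection} we construct the fibres and split the argument into three cases, one of which is immediate. The expansion case is treated in \S\ref{expansionsection}, and the $2$-dimensional structured case in \S\ref{atomsection} and \S\ref{progsection}. Appendix \ref{modelappendix} contains, for completeness, a proof of the modelling lemma of Green--Ruzsa.

\subsection*{Notation}
We write $[N]=\{1,\dots,N\}$ and $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\ZZ$, so that $4\|x\|\le|1-e(x)|\le2\pi\|x\|$. The $h$-fold sumset of $X$ is $hX$, and $\EE$ denotes an average. For $X\subseteq\ZZ/n\ZZ$ we put
\[ \mu(X)=|X|/n \quad\text{and}\quad \widehat X(r)=n^{-1}\sum_{x\in X}e(-rx/n), \]
so that $\sum_r|\widehat X(r)|^2=\mu(X)$. Constants implied by $\ll$ and $O(\cdot)$ are absolute unless a subscript indicates otherwise.

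\section{Reduction to a dense model}\label{modelsection}

Most of the paper is devoted to the following version of Theorem \ref{main}. The two choices of $B$ let us treat sums and differences together.

\begin{theorem}\label{dense}
Let $0<\alpha\le1$, and let $\eps>0$ be sufficiently small in terms of $\alpha$. Let $A\subseteq[N]$ have $|A|\ge\alpha N$, and let $B$ be either $A$ or $N+1-A$. Then at least one of the following holds.
\begin{enumerate}
\item\label{it1} $|A+B|>(4+\eps^8)|A|$.
\item\label{it2} Some $1$-dimensional progression $P$ with $|P|\ge\exp(-\eps^{-O(1)})N$ satisfies $|A\cap P|\ge(1/2-\eps)|P|$.
\item\label{it3} Some proper $2$-dimensional progression $Q\subseteq2A-A$ with $|Q|\ge\exp(-\eps^{-O(1)})N$ satisfies $|A\cap Q|\ge(1-\eps)|Q|$.
\end{enumerate}
\end{theorem}

We deduce Theorem \ref{main} from this by the method of \cite[\S6]{EGM2014} and \cite[\S2]{JM2026}. Those papers use a sharp result of Lev \cite{Lev1997}. The following crude substitute is enough, and we shall use it again in \S\ref{progsection}.

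\begin{lemma}\label{cover}
Let $K$ be a positive integer, and let $X\subset\ZZ$ be a finite set with $|X|\ge2$ which lies in an arithmetic progression of size at most $K|X|$. Let $x_0+\{0,w,\dots,lw\}$, with $w\ge1$, be the shortest arithmetic progression containing $X$. Then $jw\in12K(X-X)$ for every integer $j$ with $|j|\le l$.
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and $w=1$. Then $0,l\in X\subseteq[0,l]$, the set $X$ generates $\ZZ$, and $l\le K|X|$. The image $D$ of $X-X$ in $\ZZ/l\ZZ$ has $|D|\ge|X|-1\ge|X|/2$.

Write $j\equiv t_1+\dots+t_h\pmod l$ with $t_i\in X-X$ and $h\ge0$ minimal, and let $s_i=t_1+\dots+t_i$ for $0\le i\le h$. The sets $s_0+D,\,s_3+D,\,s_6+D,\dots$ are disjoint, since otherwise three or more of the $t_i$ could be replaced by two elements of $X-X$. Hence $(h+1)|D|/3\le l$, and so $h+1\le6K$. Now $j-s_h=ul$ for an integer $u$ with $|u|\le h+1$. As $0,\pm l\in X-X$, we get $j\in(2h+1)(X-X)\subseteq12K(X-X)$.
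\end{proof}

A bijection $\varphi$ between subsets of abelian groups is a \emph{Freiman $k$-isomorphism} if $a_1+\dots+a_k=b_1+\dots+b_k$ holds exactly when $\varphi(a_1)+\dots+\varphi(a_k)=\varphi(b_1)+\dots+\varphi(b_k)$ does. When $k\ge2$, such a map preserves the sizes of $A+A$ and $A-A$, and it sends proper $d$-dimensional progressions to proper $d$-dimensional progressions \cite[\S5.3]{TV2006}. The next lemma is due to Green--Ruzsa \cite[Theorem 1.4]{GR2006}; see Appendix \ref{modelappendix}.

\begin{lemma}\label{model}
Let $k\ge2$, and let $A\subset\ZZ$ be a finite, non-empty set with $|A+A|\le K|A|$ or $|A-A|\le K|A|$. Then $A$ is Freiman $k$-isomorphic to a subset of $[N]$ for some $N\ll_{k,K}|A|$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{model} with $K=5$ gives a set $A'\subseteq[N]$ and a Freiman $146$-isomorphism $\varphi:A'\to A$, where $\alpha N\le|A|\le N$ for an absolute constant $\alpha>0$. We apply Theorem \ref{dense} to $A'$, choosing $B$ so that conclusion \eqref{it1} fails.

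Suppose that conclusion \eqref{it2} holds. Then $X=A'\cap P$ has $|X|\ge|P|/3$. Replace $P$ by the shortest progression containing $X$. This retains at least a third of $P$ and does not decrease the density of $A'$. By Lemma \ref{cover} with $K=3$, or trivially if $|X|=1$, we now have $P\subseteq37A'-36A'$. If conclusion \eqref{it3} holds, then likewise $Q\subseteq2A'-A'\subseteq37A'-36A'$.

Since $146=2(37+36)$, the rule
\[ \sum_{i=1}^{37}a_i-\sum_{i=1}^{36}b_i\ \longmapsto\ \sum_{i=1}^{37}\varphi(a_i)-\sum_{i=1}^{36}\varphi(b_i) \]
extends $\varphi$ to a Freiman $2$-isomorphism from $37A'-36A'$ to $37A-36A$. The image of $P$ or $Q$ is the required progression.
\end{proof}

\section{Transference to $\Zp$}\label{fibresection}

From now until the end of \S\ref{progsection}, let $\alpha,\eps,N,A,B$ be as in Theorem \ref{dense}, and let $S=A+B$.

\subsection{Choice of parameters}
We set
\begin{equation}\label{params}
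\lambda=\eps^8,\qquad \eta=(\eps\lambda)^{21},\qquad \theta=\eta\lambda^2/18,\qquad H=\lceil7/\theta\rceil^{\lfloor\theta^{-2}\rfloor},
\end{equation}
so that $H\le\exp(\eps^{-O(1)})$. If $N<2H/\eta$, then conclusion \eqref{it2} holds with $P$ a single element of $A$. We therefore assume that $N\ge2H/\eta$, and use Bertrand's postulate to fix a prime $p$ with
\begin{equation}\label{prime}
1/\eta\le N/(2H)\le p\le N/H.
\end{equation}

\subsection{An almost period divisible by $p$}

\begin{lemma}\label{period}
There is some $q\in[H]$ such that $a+b-pq\in S$ for all but at most $\eta\lambda^2N^2$ pairs $(a,b)\in A\times B$.
\end{lemma}

\begin{proof}
We work in $G=\ZZ/3N\ZZ$. By Parseval's identity, at most $\theta^{-2}$ frequencies $r$ have $|\widehat A(r)|\ge\theta$. Dirichlet's theorem on simultaneous approximation gives $q\in[H]$ with $\|rpq/|G|\|\le\theta/7$ for all of these. Writing $m=pq\le N$, we obtain
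\[ |\widehat A(r)|\,|1-e(rm/|G|)|\le2\theta\quad\text{for every }r\in G. \]
Let $g(n)=|G|^{-1}|\{(a,b)\in A\times B: a+b=n\}|$ for $n\in G$. The Fourier coefficients of $g$ are $\widehat A(r)\widehat B(r)$, so
\[ \EE_{n\in G}|g(n)-g(n-m)|^2=\sum_r|\widehat A(r)|^2|\widehat B(r)|^2|1-e(rm/|G|)|^2\le4\theta^2. \]
Both $S$ and $S-m$ lie in $[2-N,2N]$, which injects into $G$. Hence the number of pairs with $a+b-m\notin S$ is
\[ |G|\sum_{n:\,g(n-m)=0}g(n)\le|G|^2\,\EE_{n\in G}|g(n)-g(n-m)|\le18\theta N^2=\eta\lambda^2N^2.\qedhere \]
\end{proof}

\subsection{The fibres}
Fix such a $q$. For a finite set $F\subset\ZZ$ and $x\in\ZZ$, define
\[ F_x=\{j\in\{0,\dots,p-1\}: x+qj\in F\}. \]
We regard $F_x$ as a subset of $\Zp$ unless we say otherwise. Each element of $F$ is counted in exactly $p$ fibres, so
\begin{equation}\label{mass}
\sum_{x\in\ZZ}\mu(F_x)=|F|.
\end{equation}
Since $pq\le N$, at most $2N$ of the fibres $A_x$ are non-empty. If $B=N+1-A$, then $\mu(B_y)=\mu(A_{c-y})$ with $c=N+1-q(p-1)$. Thus, for either choice of $B$ and every $s>0$,
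\begin{equation}\label{levels}
|\{x:\mu(A_x)\ge s\}|=|\{y:\mu(B_y)\ge s\}|.
\end{equation}

Let $E$ be the set of $(x,y)\in\ZZ^2$ for which more than $\eta p^2$ pairs $(i,j)\in A_x\times B_y$ have $i+j\notin S_{x+y}$, the sum $i+j$ being taken in $\Zp$.

\begin{lemma}\label{exceptional}
We have $|E|\le\lambda^2N^2$.
\end{lemma}

\begin{proof}
Take $i\in A_x$ and $j\in B_y$, viewed as integers in $[0,p)$, and put $a=x+qi\in A$ and $b=y+qj\in B$. If $i+j<p$, then $i+j\in S_{x+y}$ because $a+b\in S$. If $i+j\ge p$, then $i+j-p\in S_{x+y}$ unless $a+b-pq\notin S$. Since $(a,b,i,j)$ determines $(x,y)$, Lemma \ref{period} shows that there are at most $\eta\lambda^2N^2p^2$ quadruples $(x,y,i,j)$ with $i+j\notin S_{x+y}$ in $\Zp$. Each element of $E$ accounts for more than $\eta p^2$ of them.
\end{proof}

Put $\psi(s)=2s+(\eps s)^7$. We distinguish three cases.
\begin{enumerate}
\item \textbf{$1$-dimensional structured case.} Some $x$ has $\mu(A_x)\ge1/2-\eps$.
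\item \textbf{$2$-dimensional structured case.} The first case fails, and there are $(x,y)\notin E$ and $s\in[\lambda,1]$ with
\begin{equation}\label{critical}
\mu(A_x)\ge s,\qquad\mu(B_y)\ge s,\qquad\mu(S_{x+y})\le\psi(s).
\end{equation}
\item \textbf{Expansion case.} Both of the preceding cases fail.
\end{enumerate}
In the first case, \eqref{prime} shows that $P=\{x+qj:0\le j<p\}$ satisfies conclusion \eqref{it2} of Theorem \ref{dense}. It remains to consider the other two.

\section{Expansion case}\label{expansionsection}

Here we prove conclusion \eqref{it1}. We need a standard robust form of the inequality $|U+V|\ge|U|+|V|-1$ for sets of integers.

\begin{lemma}\label{paths}
Let $U,V,W\subset\ZZ$ be finite sets with $|U|=|V|=n$, and let $M$ be a positive integer. If $u+v\in W$ for all but at most $M^2$ pairs $(u,v)\in U\times V$, then $|W|\ge2n-3M$.
\end{lemma}

\begin{proof}
We may assume that $n\ge M$. List $U$ and $V$ as $u_1<\dots<u_n$ and $v_1<\dots<v_n$. For each $i\in[M]$, consider the path
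\[ (u_1,v_i),\ (u_2,v_i),\ \dots,\ (u_{n+1-i},v_i),\ (u_{n+1-i},v_{i+1}),\ \dots,\ (u_{n+1-i},v_n). \]
These $M$ paths are disjoint, so one of them contains at most $M$ exceptional pairs. That path has more than $2n-2M$ pairs, and their sums are strictly increasing.
\end{proof}

Let $M=\lceil\lambda N\rceil\le2\lambda N$. For $s\in[\lambda,1]$, consider
\[ U=\{x:\mu(A_x)\ge s\},\quad V=\{y:\mu(B_y)\ge s\},\quad W=\{z:\mu(S_z)>\psi(s)\}. \]
In the expansion case, every $(x,y)\in(U\times V)\setminus E$ has $x+y\in W$. By \eqref{levels} and Lemmas \ref{exceptional} and \ref{paths}, we get $|W|\ge2|U|-3M$. Since $\psi$ is continuous and strictly increasing, this says that
\[ |\{z:\mu(S_z)>t\}|\ge2|\{x:\psi(\mu(A_x))\ge t\}|-3M\qquad(\psi(\lambda)\le t\le\psi(1)). \]
We integrate over this range of $t$. Using \eqref{mass}, the bound $\psi(s)\le3s$, and the fact that at most $2N$ fibres of $A$ are non-empty, we find that
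\begin{align*}
|S|&\ge2\sum_x\max\{\psi(\mu(A_x))-\psi(\lambda),0\}-9M\\
&\ge2\sum_x\psi(\mu(A_x))-30\lambda N\ =\ 4|A|+2\eps^7\sum_x\mu(A_x)^7-30\eps^8N.
\end{align*}
H\"older's inequality gives $\sum_x\mu(A_x)^7\ge|A|^7/(2N)^6\ge(\alpha/2)^6|A|$. Therefore
\[ |S|/|A|\ge4+2(\alpha/2)^6\eps^7-30\eps^8/\alpha>4+\eps^8, \]
because $\eps$ is small in terms of $\alpha$. This is conclusion \eqref{it1}.

\section{$2$-dimensional structured case: Finding almost periods}\label{atomsection}

Fix $(x,y)\notin E$ and $s\ge\lambda$ satisfying \eqref{critical}, and note that $s\le\mu(A_x)<1/2-\eps$. Put
\[ \gamma=\eps s,\qquad\kappa=\gamma^7,\qquad X_0=-B_y,\qquad Y=A_x,\qquad Z_0=(\Zp)\setminus S_{x+y}. \]
By \eqref{params} and \eqref{prime}, we have $1/p\le\eta\le\kappa^3$. For $X,Z\subseteq\Zp$, define
\[ \Lambda(X,Z)=p^{-2}|\{(u,z)\in X\times Z: u+z\in Y\}|. \]
The condition $(x,y)\notin E$ says exactly that $\Lambda(X_0,Z_0)\le\eta$. Also, \eqref{critical} gives $\mu(Z_0)\ge1-2s-\kappa\ge2\eps-\kappa$. Hence
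\begin{equation}\label{trio}
\begin{gathered}
\mu(X_0),\ \mu(Y),\ \mu(Z_0)\ge\gamma,\qquad\Lambda(X_0,Z_0)\le\kappa^3,\\
\mu(X_0)+\mu(Y)+\mu(Z_0)\ge1-\kappa.
\end{gathered}
\end{equation}
The main step is to replace $X_0$ by a small set while leaving $Y$ unchanged.

\begin{lemma}\label{atom}
There are sets $X,Z\subseteq\Zp$ such that
\[ \kappa\le\mu(X)\le\sqrt{3\kappa},\qquad\mu(X)+\mu(Y)+\mu(Z)\ge1-2\kappa,\qquad\Lambda(X,Z)\le2\kappa^2. \]
\end{lemma}

\begin{proof}
Call a pair $(X,Z)$ \emph{admissible} if $\mu(X),\mu(Z)\ge\kappa$. Among the admissible pairs which maximise
\[ \Phi(X,Z)=\mu(X)+\mu(Z)-\kappa^{-2}\Lambda(X,Z), \]
choose one with $|X|$ minimal. As $\Phi$ is symmetric, $|X|\le|Z|$. By \eqref{trio},
\[ \Phi(X,Z)\ge\Phi(X_0,Z_0)\ge\mu(X_0)+\mu(Z_0)-\kappa\ge\max\{0,\,1-\mu(Y)-2\kappa\}, \]
which gives the second and third assertions. Moreover $X\ne\Zp$, since otherwise $Z=\Zp$ too and $\Lambda(X,Z)=\mu(Y)>2\kappa^2$.

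It remains to bound $\mu(X)$ from above. Let $t\ne0$, and put $X'=X+t$ and $Z'=Z-t$. Then $\Phi(X',Z')=\Phi(X,Z)$, and $X'\ne X$ because $p$ is prime. We have
\[ \Lambda(X\cap X',Z\cup Z')+\Lambda(X\cup X',Z\cap Z')\le\Lambda(X,Z)+\Lambda(X',Z'), \]
since each pair $(u,z)$ is counted at least as often on the right as on the left. Consequently
\[ \Phi(X\cap X',Z\cup Z')+\Phi(X\cup X',Z\cap Z')\ge2\Phi(X,Z). \]
If both pairs on the left were admissible, both would be maximisers, contradicting the minimality of $|X|$. So for every $t\ne0$, at least one of
\[ f(t)=\mu(X\cap(X+t))\quad\text{and}\quad g(t)=\mu(Z\cap(Z-t)) \]
is less than $\kappa$, and therefore $f(t)g(t)\le\kappa(f(t)+g(t))$.

Now $\EE_tf(t)=\mu(X)^2$ and $\EE_tg(t)=\mu(Z)^2$. Furthermore, $p^3\,\EE_tf(t)g(t)$ counts the solutions of $u+z=u'+z'$ with $u,u'\in X$ and $z,z'\in Z$, and by the Cauchy--Schwarz inequality there are at least $|X|^2|Z|^2/p$ of these. Separating the term $t=0$, we obtain
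\[ \mu(X)^2\mu(Z)^2\le\EE_tf(t)g(t)\le\kappa\big(\mu(X)^2+\mu(Z)^2\big)+\frac{\mu(X)\mu(Z)}{p}\le3\kappa\mu(Z)^2. \]
Thus $\mu(X)\le\sqrt{3\kappa}$.
\end{proof}

We measure how far $t\in\Zp$ is from being a period of $Y$ by
\[ \Delta(t)=\mu((Y+t)\setminus Y). \]
Note that $\Delta(-t)=\Delta(t)$ and $\Delta(t+t')\le\Delta(t)+\Delta(t')$.

\begin{lemma}\label{many}
There is a set $T\subseteq\Zp$ with $\kappa/2\le\mu(T)\le\sqrt{3\kappa}$ such that $\Delta(t)\le22\mu(T)$ for all $t\in T-T$.
\end{lemma}

\begin{proof}
Take $X,Z$ from Lemma \ref{atom}. The average of $\mu(Z\cap(Y-u))$ over $u\in X$ is $\Lambda(X,Z)/\mu(X)\le2\kappa$. Hence
\[ T=\{u\in X:\mu(Z\cap(Y-u))\le4\kappa\} \]
contains at least half of $X$. For $u,u'\in T$ we have
\[ \mu(Y)+\Delta(u-u')=\mu((Y-u)\cup(Y-u'))\le1-\mu(Z)+8\kappa\le\mu(Y)+\mu(X)+10\kappa. \]
So $\Delta(u-u')\le11\mu(X)\le22\mu(T)$.
\end{proof}

\section{$2$-dimensional structured case: From almost periods to progressions}\label{progsection}

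We keep the notation of \S\ref{atomsection}. A single large Fourier coefficient of $Y$ will confine $T$ to a short progression, and Lemma \ref{cover} can then be applied.

\begin{lemma}\label{ap}
There is a non-zero $w\in\Zp$ such that $\Delta(jw)\le\gamma/2$ for all integers $j$ with $|j|\le\kappa p/4$.
\end{lemma}

\begin{proof}
We have $\Lambda(X_0,Z_0)=\sum_r\widehat{X_0}(r)\widehat{Z_0}(r)\overline{\widehat Y(r)}$. By \eqref{trio}, the term $r=0$ is at least $\gamma^3\ge2\Lambda(X_0,Z_0)$. The Cauchy--Schwarz inequality and Parseval's identity therefore give
\[ \tfrac12\mu(X_0)\mu(Z_0)\mu(Y)\le\sqrt{\mu(X_0)\mu(Z_0)}\ \max_{r\ne0}|\widehat Y(r)|. \]
So we may fix $r\ne0$ with $|\widehat Y(r)|\ge\gamma^2/2$. For every $t\in\Zp$,
\begin{equation}\label{confine}
2\gamma^2\|rt/p\|\le|1-e(rt/p)|\,|\widehat Y(r)|=|\widehat{Y+t}(r)-\widehat Y(r)|\le2\Delta(t).
\end{equation}

Let $T$ be as in Lemma \ref{many}, and note that $|T|-1\ge\kappa p/4\ge1$. Fix $u_0\in T$, and let $\widetilde T$ be the set of integers in $(-p/2,p/2)$ representing the residues $r(u-u_0)$ with $u\in T$. Then $|\widetilde T|=|T|$, and by \eqref{confine} each element of $\widetilde T$ has absolute value at most $22\gamma^{-2}|T|$. Lemma \ref{cover} with $K=\lceil45\gamma^{-2}\rceil$ gives an integer $1\le\widetilde w<p$ such that $j\widetilde w\in12K(\widetilde T-\widetilde T)$ whenever $|j|\le|T|-1$.

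Put $w=r^{-1}\widetilde w\in\Zp$. For these $j$ we have $jw\in12K(T-T)$, and so
\[ \Delta(jw)\le12K\cdot22\sqrt{3\kappa}\ll\gamma^{3/2}. \]
Since $\gamma\le\eps$ is small, this is at most $\gamma/2$.
\end{proof}

The second dimension appears when we lift this progression to the integers. The argument is the usual one for finding progressions in Bohr sets; compare \cite[\S4.4]{TV2006} and \cite[\S8]{JM2026}.

\begin{lemma}\label{lattice}
Let $0<\rho<1$, and let $w\in\Zp$ be non-zero. There is a proper $2$-dimensional progression $Q_0\subset\ZZ$ with $|Q_0|\ge\rho^2p/4$ such that every $t\in Q_0$ satisfies $|t|\le\rho p$ and $t\equiv jw\pmod p$ for some integer $j$ with $|j|\le\rho p$.
\end{lemma}

\begin{proof}
The lattice $\{(t,j)\in\ZZ^2:t\equiv jw\pmod p\}$ has determinant $p$. By Minkowski's second theorem, it contains linearly independent vectors $v_1,v_2$ with $\|v_1\|_\infty\|v_2\|_\infty\le p$. Consider the points
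\[ l_1v_1+l_2v_2\qquad\big(l_i\in\ZZ,\ \ 0\le l_i\le\rho p/(2\|v_i\|_\infty)\big). \]
They are distinct, there are at least $\rho^2p/4$ of them, and they and their differences lie in $[-\rho p,\rho p]^2$. A lattice point $(0,j)$ has $p\mid j$, so the only such point in this square is the origin. Hence our points have distinct first coordinates, and we let $Q_0$ be the set of these coordinates.
\end{proof}

We can now finish the proof of Theorem \ref{dense}. Apply Lemma \ref{lattice} with $\rho=\kappa/4$ and with $w$ from Lemma \ref{ap}. From here on, view $Y=A_x$ as a set of integers in $[0,p)$. Let $t\in Q_0$. At most $|t|$ elements $i\in Y$ have $i+t\notin[0,p)$, so
\[ |\{i\in Y:i+t\notin Y\}|\le|t|+p\Delta(t)\le\gamma p=\eps sp\le\eps|Y|. \]
In particular $Q_0\subseteq Y-Y$. Averaging over $t\in Q_0$, we find some $i\in Y$ such that $i+t\in Y$ for at least $(1-\eps)|Q_0|$ values of $t\in Q_0$. Then
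\[ Q=\{x+q(i+t):t\in Q_0\} \]
is a proper $2$-dimensional progression with $Q\subseteq2A-A$ and $|A\cap Q|\ge(1-\eps)|Q|$. Finally, $\kappa\ge\eps^{63}$ and \eqref{prime} give
\[ |Q|\ge\kappa^2p/64\ge\exp(-\eps^{-O(1)})N. \]
This is conclusion \eqref{it3}, and Theorem \ref{dense} is proved. \qed

\appendix

\section{The Green--Ruzsa modelling lemma}\label{modelappendix}

The following is the argument of \cite{GR2006}, without the explicit constants. We use the Pl\"unnecke--Ruzsa inequality \cite[\S6.5]{TV2006}: if $|A+A|\le K|A|$ or $|A-A|\le K|A|$, then $|mA-nA|\le K^{m+n}|A|$ for all $m,n\ge1$.

\begin{proof}[Proof of Lemma \ref{model}]
Replace $A$ by a Freiman $k$-isomorphic subset of $[N]$ with $N$ minimal. We may assume that $N\ge3$. Let $D=A-A$, and let $T\subseteq2D$ be maximal such that the sets $t+A$ with $t\in T$ are disjoint. Then $|T|\le|3A-2A|/|A|\le K^5$ and $2D\subseteq D+T$. Let $h$ be a large integer depending on $k$ and $K$, and put $J=h^{K^5}$. Since $hD\subseteq D+(h-1)T$, we have $|hD|\le J|D|$.

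Choose a prime $p$ with $kN<p\le2kN$. If $p\le2J|D|$, then $N\le2JK^2|A|$ and we are done, so suppose otherwise. Reduction modulo $p$ is injective on $D$ and is a Freiman $k$-isomorphism on $[N]$. For $r\in\Zp$ let $g(r)=\EE_{t\in D}\,e(rt/p)$, which is real as $D=-D$. Parseval's identity and the Cauchy--Schwarz inequality give
\[ \sum_rg(r)^2=\frac p{|D|}\qquad\text{and}\qquad\sum_{r\ne0}g(r)^{2h}\ge\frac p{|hD|}-1\ge\frac p{2J|D|}. \]
So some $r\ne0$ has $|g(r)|\ge1-\tau$, where $\tau=1-(2J)^{-1/(2h-2)}$ tends to $0$ as $h\to\infty$. Writing $\omega$ for the sign of $g(r)$, we get
\[ \sum_{t\in D}|e(rt/p)-\omega|^2\le2\tau|D|\le2\tau K^2|A|. \]
For $a,a',b\in A$ we have
\[ |e(ra/p)-e(ra'/p)|\le|e(r(a-b)/p)-\omega|+|e(r(a'-b)/p)-\omega|. \]
By the Cauchy--Schwarz inequality, the average of the right side over $b\in A$ is at most $2K\sqrt{2\tau}$. If $h$ is large enough, it follows that $\|r(a-a')/p\|\le1/(8k)$ for all $a,a'\in A$. Thus the residues $ra$ with $a\in A$ lie among at most $p/(4k)+1\le N/2+1<N$ consecutive residues. Translating them and lifting to $\ZZ$ gives a subset of $[N-1]$ which is Freiman $k$-isomorphic to $A$. This contradicts the minimality of $N$.
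\end{proof}

\end{document}
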